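\documentclass[11pt]{amsart}
\usepackage{fullpage, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}

\title{The Kadison--Singer problem for von Neumann subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kadison--Singer problem for subalgebras that need not be abelian. A von Neumann subalgebra of a semifinite factor with separable predual whose pure states all extend uniquely must be block diagonal. Under the continuum hypothesis we determine exactly which block diagonal algebras have this property; $\prod_n M_n\subset\B(\ell^2)$ does not. For subfactors of arbitrary type we prove that unique extension of pure states forces a normal conditional expectation. This rests on a result of independent interest: the expectation exists as soon as normal states have only normal extensions, a condition which in type $\mathrm{III}_1$ is equivalent to finite index.
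\end{abstract}

\maketitle

\section{Introduction}

In what follows $\N$ is a von Neumann algebra and $\M\subseteq\N$ is a von Neumann subalgebra with the same unit. We abbreviate ``conditional expectation'' to CE and ``maximal abelian *-subalgebra'' to MASA. A pure state of $\M$ always extends to a state of $\N$, and we say that the inclusion has the \textit{Kadison--Singer property} if every such extension is unique. Our subject is the question, ``Which inclusions have the Kadison--Singer property?''

For MASAs the answer is known. Kadison and Singer (\cite{KS}) showed that the property fails for the continuous MASA of $\B(\ell^2)$, and Marcus, Spielman and Srivastava (\cite{MSS}) showed that it holds for the discrete one. Akemann and Sherman (\cite[Corollary 4.7]{AS}) proved that a singly-generated MASA of a semifinite algebra can have it only if it is generated by abelian projections. Popa and Vaes (\cite[Section 3]{PV}) then settled all MASAs in algebras with separable predual. The negative results all come from producing several CEs. That method is not available for a noncommutative $\M$, which may be the range of only one CE, or of none.

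Call $\M$ \textit{block diagonal} if $\M=\bigoplus_k e_k\N e_k$ for nonzero projections $e_k$ with sum $1$.

\begin{theorem}\label{T:main}
Let $\N$ be a semifinite factor with separable predual, and let $\M\subseteq\N$ be any von Neumann subalgebra.
\begin{enumerate}
\item If the inclusion has the Kadison--Singer property, then $\M$ is block diagonal.
\item Assume the continuum hypothesis. The inclusion has the Kadison--Singer property if and only if $\M=\bigoplus_k e_k\N e_k$, where either there are finitely many $e_k$, or $\N$ is of type I and $\limsup_k\operatorname{rank}e_k<\infty$.
\end{enumerate}
\end{theorem}

In particular no proper subfactor of a $\mathrm{II}_1$ factor with separable predual has the property. By (2), the natural extension of the theorem of \cite{MSS} from $\ell^\infty$ to $\prod_nM_n$ is false under the continuum hypothesis. We do not know whether that hypothesis can be removed. It is used only in Theorem \ref{T:blocks}.

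Akemann and Sherman also found that uniqueness of the CE onto a singly-generated MASA of a semifinite algebra is equivalent to a condition on normal states (\cite[Theorem 4.6]{AS}). The condition makes sense for any inclusion:
\begin{equation}\label{E:N}
\text{every state of $\N$ whose restriction to $\M$ is normal is itself normal.}\tag{N}
\end{equation}
Our second main result places no restriction on $\N$ or on the type of $\M$.

\begin{theorem}\label{T:second}
Let $\M\subseteq\N$, where $\M$ is a factor with separable predual.
\begin{enumerate}
\item The Kadison--Singer property implies \eqref{E:N}.
\item Condition \eqref{E:N} implies that there is a faithful normal CE from $\N$ onto $\M$.
\item If $\M$ is of type $\mathrm{III}_1$, then \eqref{E:N} holds if and only if the inclusion has finite index, meaning that there are a normal CE $F:\N\to\M$ and $c>0$ with $F(x)\geq cx$ for all $x\geq0$.
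\end{enumerate}
\end{theorem}

For inclusions of $\mathrm{II}_1$ factors, where a CE is given in advance, the relation between singular extensions and the index is due to Pop (\cite{Pop}). The difficulty in Theorem \ref{T:second} is to construct the CE, above all in type $\mathrm{III}_1$. There we show that if no CE exists, then $\N$ can store information invisible to $\M$ at a linear rate, which \eqref{E:N} forbids. The comparison of entropies goes back to Pimsner and Popa (\cite{PP}), the sampling in Lemma \ref{T:gap} is modeled on the covering arguments of information theory, and amplifying a small defect by iteration is in the spirit of \cite{Pi}. We do not classify the inclusions with the Kadison--Singer property when $\N$ is of type III.

Section \ref{S:pure} uses two recent preprint results, the strong-operator paving theorem (\cite{OAI}) and the solution of the bicentralizer problem (\cite{HM,Z}). They enter only Theorem \ref{T:main}(1), the block diagonality in Theorem \ref{T:main}(2), and Theorem \ref{T:second}(1).

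\section{Background}\label{S:back}

A CE is a projection of norm one; it is automatically a completely positive bimodule map. We use \cite{T} for normal and singular functionals and for the structure of type III factors. For a finite partition of unity $G$ by projections and a functional $\sigma$, put $\sigma_G(x)=\sum_{p\in G}\sigma(pxp)$.

The following construction occurs twice. Let $\R\subseteq r\N r$ be a von Neumann subalgebra with unit $r$ and faithful normal finite trace $\tau$. Let $\varphi$ be a positive functional on $\N$ with $\varphi(1-r)=0$ and $\varphi|_\R=\tau$, and suppose $\varphi(xy)=\varphi(yx)$ for $x\in\N$, $y\in\R$. By the Radon--Nikodym theorem, the formula
\begin{equation}\label{E:RN}
\tau(E_\varphi(x)y)=\varphi(xy),\qquad x\in\N,\ y\in\R,
\end{equation}
defines a positive map $E_\varphi:\N\to\R$ with $E_\varphi(1)=r$.

We collect the results that will be quoted.

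\begin{theorem}\label{T:facts} ${}$
\begin{enumerate}
\item A normal CE onto a MASA is faithful. In a semifinite algebra it exists if and only if the MASA is generated by finite projections $($\cite{To}$)$.
\item A pointwise limit of a sequence of normal functionals is normal, and a weak* cluster point of a bounded sequence of singular positive functionals is singular. If $K\subset\N_*$ is weakly compact, there is a normal state $\varphi_0$ such that $\sup_{\varphi\in K}|\varphi(e)|\to0$ as $e$ runs over projections with $\varphi_0(e)\to0$ $($\cite{Ak}$)$.
\item Let $E:\M\to\A$ be a normal CE onto a MASA generated by an increasing sequence of finite partitions $G_n$. Then $\sigma_{G_n}\to\sigma|_\A\circ E$ in norm for $\sigma\in\M_*$ $($\cite[Theorem 3.1]{AS}$)$. A positive functional on $\N\supseteq\M$ that is normal on $\A$ and has every $G_n$ in its centralizer has $\A$ in its centralizer $($\cite[proof of Theorem 4.4]{AS}$)$.
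\item Every von Neumann algebra with separable predual has a MASA that is the range of a normal CE. By reduction theory it suffices to know this for factors. It is classical outside type $\mathrm{III}_1$, and in that type it follows by \cite[Theorem 3.1]{H} from the triviality of the bicentralizer $($\cite{HM,Z}$)$.
\item For each $\eps>0$ there is an integer $d$ with the following property. Given a MASA $\A\subseteq\M$, a self-adjoint contraction $y\in\M$, finitely many normal states $\psi$ and $\delta>0$, there are a partition of unity $r_1,\dots,r_d$ in $\A$, a contraction $a\in\A$ and a projection $q\in\M$ such that $\|q(\sum r_iyr_i-a)q\|\leq\eps$ and $\psi(1-q)<\delta$ for each $\psi$ $($\cite{OAI}, conjectured in \cite{PV}$)$.
\item Let $\M$ be a factor with separable predual. In type $\mathrm{III}_1$, the unitary orbit of any normal state is norm dense in the normal states $($\cite{CS}$)$. In type $\mathrm{III}_\lambda$ with $0\leq\lambda<1$, we have $\M=\M_0\rtimes\mathbb Z$ with $\M_0$ semifinite $($\cite{C}$)$.
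\item Let $\M\subseteq\N$ be $\mathrm{II}_1$ factors with trace-preserving CE $F$. Then $[\N:\M]^{-1}$ is the infimum of $\|F(e)\|$ over nonzero projections $e\in\N$ $($\cite[Theorem 2.2]{PP}$)$. If $1<[\N:\M]<\infty$ and $\M'\cap\N=\mathbb C$, there are an irreducible subfactor $\R\subset\M$ and a projection in $\R'\cap\N$ that is not in $\M$ $($the downward basic construction, \cite{J}$)$. An irreducible subfactor of a $\mathrm{II}_1$ factor $\M$ with separable predual contains a MASA of $\M$ $($\cite{P81}$)$.
\end{enumerate}
\end{theorem}

We also need Araki's relative entropy $S(\alpha\|\beta)$ of normal states (\cite[Chapter 5]{OP}). It decreases under restriction, satisfies $S(\alpha\|\beta)\geq\frac12\|\alpha-\beta\|^2$, and is at most $\log K$ when $\alpha\leq K\beta$. An \textit{ensemble} is a finite family of normal states $\varphi_j$ with weights $p_j>0$ summing to $1$. Its barycenter is $\bar\varphi=\sum p_j\varphi_j$, and its Holevo quantity is $\chi=\sum p_jS(\varphi_j\|\bar\varphi)$. Donald's identity reads
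\begin{equation}\label{E:donald}
\sum p_jS(\varphi_j\|\beta)=\chi+S(\bar\varphi\|\beta).
\end{equation}
It gives the chain rule: if an ensemble is divided into groups, its $\chi$ is the $\chi$ of the barycenters of the groups plus the average of the $\chi$'s of the groups. For two states $\alpha,\beta$ with equal weights,
\begin{equation}\label{E:two}
\tfrac18\|\alpha-\beta\|^2\leq\chi\leq\tfrac12\|\alpha-\beta\|.
\end{equation}
For the upper bound, apply \eqref{E:donald} to the normalization of $\alpha+(\beta-\alpha)_+$, a functional which dominates both states.

Finally, put
$$k(\alpha,s\beta)=\inf\{\alpha(y^*y)+s\beta(xx^*): x+y=1\}\in[0,\min(1,s)].$$
Kosaki's formula (\cite[Theorem 5.11]{OP}) says that $S(\alpha\|\beta)=\int_0^\infty(1_{s>1}-k(\alpha,s\beta))\,ds/s$. If $\alpha\leq K\beta$ with $K\geq1$, then $k(\alpha,s\beta)\geq\inf_{t\in\mathbb C}(|1-t|^2+\frac sK|t|^2)\geq1-\frac Ks$. So in that case
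\begin{equation}\label{E:kosaki}
\left|S(\alpha\|\beta)-\int_1^K(1-k(\alpha,s\beta))\frac{ds}s\right|\leq1.
\end{equation}

\section{Unique extension implies normality}\label{S:pure}

A MASA of $\M$ usually lacks the Kadison--Singer property, but enough of its characters still give pure states. The idea of looking for them in an ultraproduct of corners comes from Popa (\cite{P14}).

\begin{lemma}\label{T:pure}
Let $E:\M\to\A$ be a normal CE onto a MASA, and let $p\in\A$ be a nonzero projection. There is a character $\gamma$ of $\A$ such that $\gamma(p)=1$ and $\gamma\circ E$ is a pure state of $\M$.
\end{lemma}

\begin{proof}
An atom of $p\A$ is a minimal projection of $\M$, and it provides such a character. So assume there are no atoms. Choose orthogonal nonzero projections $p_n\leq p$ in $\A$ and normal states $\mu_n$ of $\A$ with $\mu_n(p_n)=1$, and put $\psi_n=\mu_n\circ E$. The projections $r\in\A$ with $\mu_n(r)\to1$ form a proper filter. Let $\gamma$ be a character equal to $1$ on it, and let $\omega=\gamma\circ E$. Considering the spectral projections of $E(q)$, we see that $\omega(q)=1$ for every projection $q\in\M$ with $\psi_n(q)\to1$.

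Fix a self-adjoint contraction $y\in\M$ and $\eps>0$. For each $n$, the operator $(\sum_{k>N}p_k)yp_n$ tends to $0$ strongly as $N\to\infty$. So there are $N(n)$ and a projection $q_n\leq p_n$ with
$$\psi_n(q_n)\geq1-\tfrac1n,\qquad\Big\|\Big(\sum_{k>N(n)}p_k\Big)yq_n\Big\|\leq2^{-n}\eps.$$
Divide $\mathbb N$ into consecutive finite intervals $I_m$ such that $N(n)\leq\max I_{m+1}$ for $n\in I_m$. Put $P_m=\sum_{n\in I_m}p_n$, $\tilde y=\sum P_myP_m$ and $q'=\sum q_n$. Let $e$ be the sum of the $P_m$ over even $m$, or over odd $m$, whichever has $\gamma(e)=1$. Then $\omega(q')=1$ and $\|q'e(y-\tilde y)eq'\|\leq2\eps$.

Apply Theorem \ref{T:facts}(5) in each $P_m\M P_m$, with the states $\psi_n$, $n\in I_m$, and $\delta=1/m$. Summing over $m$ gives a partition $r_1,\dots,r_d$ of $\sum P_m$ in $\A$, an element $a\in\A$ and a projection $q$ with
$$\omega(q)=1,\qquad\Big\|q\Big(\sum r_i\tilde yr_i-a\Big)q\Big\|\leq\eps.$$
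Let $\theta$ be a state dominated by a multiple of $\omega$. It restricts to $\gamma$ on $\A$, and it takes the value $1$ on $e$, $q'$, $q$ and one of the $r_i$. Hence $|\theta(y)-\gamma(a)|\leq3\eps$. The same holds for $\omega$. As $y$ and $\eps$ were arbitrary, $\theta=\omega$.
\end{proof}

The next proof adapts the averaging arguments of \cite{AS}. It includes Theorem \ref{T:second}(1), in view of Theorem \ref{T:facts}(4).

\begin{theorem}\label{T:normal}
Suppose that $\M$ has separable predual and that $\M\subseteq\N$ has the Kadison--Singer property. Let $E:\M\to\A$ be a normal CE onto a MASA of $\M$. Then
\begin{enumerate}
\item $\A$ is a MASA of $\N$, and it is the range of a normal CE on $\N$;
\item condition \eqref{E:N} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\A$ is an injective Banach space, $E$ extends to a CE $E':\N\to\A$. This extension is unique. Indeed, if $E''$ were another, there would be a self-adjoint $x\in\N$, a nonzero projection $p\in\A$ and $c>0$ with $(E'(x)-E''(x))p\geq cp$. For $\gamma$ as in Lemma \ref{T:pure}, the states $\gamma\circ E'$ and $\gamma\circ E''$ would be different extensions of a pure state.

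Let $G_n$ be increasing finite partitions generating $\A$. We claim that if $\sigma\in\N^*_+$ is normal on $\M$, then
\begin{equation}\label{E:limit}
\sigma_{G_n}\to\sigma|_\A\circ E'\quad\text{weak*}.
\end{equation}
Let $\varphi$ be a cluster point. By Theorem \ref{T:facts}(3), $\varphi$ restricts to $\sigma|_\A\circ E$ on $\M$ and has $\A$ in its centralizer. Let $s\in\A$ be the support of $\sigma|_\A$. The map $E_\varphi:\N\to s\A$ of \eqref{E:RN} agrees with $sE(\cdot)$ on $\M$. So $E_\varphi+(1-s)E'$ is a CE extending $E$, and it must be $E'$. Thus $\varphi=\sigma|_\A\circ E'$, which proves the claim.

Take $\sigma$ normal in \eqref{E:limit}. By Theorem \ref{T:facts}(2) the limit is normal, and it follows that $E'$ is normal. For $x\in\A'\cap\N$ we also get $\sigma(x)=\lim\sigma_{G_n}(x)=\sigma(E'(x))$, so $x\in\A$. This proves (1).

Now take $\sigma$ singular, with normal restriction to $\M$. The limit in \eqref{E:limit} is normal by what we just proved and singular by Theorem \ref{T:facts}(2), so $\sigma(1)=0$. Applying this to the singular part of a state gives (2).
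\end{proof}

\section{Normality implies an expectation}\label{S:CE}

In this section $\M$ is a factor with separable predual, and we assume \eqref{E:N}. The positive extensions of any $\psi\in\M_*^+$ form a weak* compact set $K_\psi$ lying in $\N_*$. So $K_\psi$ is weakly compact.

\begin{lemma}\label{T:control}
Let $\psi$ be a normal state of $\M$. There is a normal state $\varphi_0$ of $\N$ with the following property. For each $\eps>0$ there is $\delta>0$ such that, for every projection $e\in\N$ with $\varphi_0(e)<\delta$, some projection $q\in\M$ satisfies
$$\psi(q)\leq\eps^2,\qquad\|(1-q)e\|\leq\eps.$$
Any faithful normal state of $\N$ may be used as $\varphi_0$.
\end{lemma}

\begin{proof}
By Theorem \ref{T:facts}(2), choose $\varphi_0$ and $\delta$ so that $\varphi_0(e)<\delta$ implies $\max_{\varphi\in K_\psi}\varphi(e)<\eps^4$. By the Hahn--Banach theorem this maximum equals $\inf\{\psi(b):b\in\M,\ b\geq e\}$. Take $b\geq e$ with $\psi(b)<\eps^4$, and let $q$ be its spectral projection for $(\eps^2,\infty)$. The last assertion holds because a normal state is absolutely continuous with respect to a faithful one.
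\end{proof}

\begin{lemma}\label{T:notIII1}
If $\M$ is not of type $\mathrm{III}_1$, there is a CE from $\N$ onto $\M$.
\end{lemma}

\begin{proof}
Either $\M=\M_0$ or $\M=\M_0\rtimes\mathbb Z$, where $\M_0$ has a faithful normal semifinite trace $\tau$. Let $E:\M\to\M_0$ be the canonical CE, and let $r_n\uparrow1$ be projections of finite trace in $\M_0$. Put $\psi_n=\tau(r_nE(\cdot)r_n)$. The unitary group of $r_n\M_0r_n$ acts on $K_{\psi_n}$ by affine isometries. By the Ryll-Nardzewski theorem it has a fixed point $\varphi_n$. The map $E_{\varphi_n}:\N\to r_n\M_0r_n$ of \eqref{E:RN} agrees with $r_nE(\cdot)r_n$ on $\M$. A pointwise weak* cluster point of these maps is a CE $\tilde E:\N\to\M_0$ extending $E$. This settles the case $\M=\M_0$.

Otherwise let $u\in\M$ be the unitary implementing the action. Averaging $u^{-k}\tilde E(u^k\cdot u^{-k})u^k$ against an invariant mean on $\mathbb Z$, we may assume that $\tilde E$ commutes with $\operatorname{Ad}u$. The map
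$$\Theta(x)=\big[\tilde E(u^{-m}xu^n)\big]_{m,n\in\mathbb Z}$$
is unital and completely positive into $\M_0\,\bar\otimes\,\B(\ell^2(\mathbb Z))$. Its values satisfy $\Theta(x)_{m+1,n+1}=u^{-1}\Theta(x)_{mn}u$. On $\M$ it is the regular representation, which is an isomorphism onto the algebra of all bounded matrices satisfying this relation. So $(\Theta|_\M)^{-1}\circ\Theta$ is a CE.
\end{proof}

For an ensemble of normal states of $\N$, let $\chi_\N$ be its Holevo quantity and $\chi_\M$ that of the restricted ensemble. Put $\gap=\chi_\N-\chi_\M\geq0$. The next lemma says that the gap is small compared with the logarithm of the size of the ensemble.

\begin{lemma}\label{T:gap}
Let $\psi$ be a normal state of $\M$ and $0<\eps<1$. There is a constant $C$ such that every ensemble $(p_j,\varphi_j)$ on $\N$ with $\|\bar\varphi|_\M-\psi\|\leq\eps^2$ and all $p_j\geq1/K$ satisfies
$$\gap\leq65\,\eps\log(2K)+C.$$
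\end{lemma}

\begin{proof}
Take $\varphi_0$ and $\delta$ from Lemma \ref{T:control}, and fix $a>\max(1,8/(\eps^2\delta))$. Write $\psi_j$ and $\bar\psi$ for the restrictions of $\varphi_j$ and $\bar\varphi$ to $\M$, and let $\beta=\frac12(\bar\varphi+\varphi_0)$. Put
$$\kappa_\N(s)=\sum p_j\,k(\varphi_j,s\beta),\qquad\kappa_\M(s)=\sum p_j\,k(\psi_j,s\bar\psi),$$
where the infima defining $k$ are taken in $\N$ and in $\M$ respectively. We claim that
\begin{equation}\label{E:claim}
\kappa_\M(s)\leq\kappa_\N(as)+65\eps,\qquad s\geq1.
\end{equation}

Write $\|z\|_j=\varphi_j(z^*z)^{1/2}$. Choose $x_j+y_j=1$ in $\N$ with
$$\|y_j\|_j^2+as\,\beta(x_jx_j^*)\leq k(\varphi_j,as\beta)+\eps^2\leq2.$$
Then $\|x_j\|_j\leq3$ and $\varphi_0(x_jx_j^*)\leq4/(as)$. Let $t=\lceil s\rceil\leq2s$. For a tuple $J=(j_1,\dots,j_t)$, put $X_J=\sum_ix_{j_i}x_{j_i}^*$, and let $e_J$ be its spectral projection for $(\eps^2,\infty)$. We have $\varphi_0(e_J)\leq8/(a\eps^2)<\delta$. Lemma \ref{T:control} gives a projection $q_J\in\M$, which we choose to depend only on $X_J$, with
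$$\bar\psi(q_J)\leq2\eps^2,\qquad\|(1-q_J)e_J\|\leq\eps.$$
If $j$ occurs in $J$, then $\|(1-e_J)x_j\|\leq\eps$, and so
$$\|1-q_J\|_j\leq\|y_j\|_j+\|(1-q_J)e_Jx_j\|_j+\|(1-e_J)x_j\|_j\leq\|y_j\|_j+4\eps.$$

Now let $j_1,\dots,j_t$ be independent with distribution $(p_j)$, and define self-adjoint elements of $\M$ by
$$b=\EE\,q_J,\qquad b_j=\EE[q_J\mid j_1=j]-b.$$
Since $1-b_j=\EE[1-q_J\mid j_1=j]+b$ and $\sum p_j\|b\|_j^2=\bar\psi(b^2)\leq2\eps^2$, the triangle inequality gives
$$\Big(\sum p_j\|1-b_j\|_j^2\Big)^{1/2}\leq(\kappa_\N(as)+\eps^2)^{1/2}+4\eps+\sqrt2\,\eps\leq\kappa_\N(as)^{1/2}+7\eps.$$
Regard $q_J$ as a random vector in $L^2(\M,\bar\psi)$. As it is symmetric in $J$, its orthogonal projection onto the mean-zero functions of $j_i$ is $b_{j_i}$. These $t$ subspaces are mutually orthogonal, so Bessel's inequality gives
$$t\sum p_j\bar\psi(b_j^2)\leq\EE\,\bar\psi(q_J)\leq2\eps^2.$$
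Using $x=b_j$ in the definition of $k(\psi_j,s\bar\psi)$, we obtain $\kappa_\M(s)\leq(\kappa_\N(as)^{1/2}+7\eps)^2+2\eps^2$. This implies \eqref{E:claim}.

Finally, $\varphi_j\leq2K\beta$ and $\psi_j\leq2K\bar\psi$. By \eqref{E:donald}, \eqref{E:kosaki} and \eqref{E:claim},
\begin{align*}
\chi_\N&\leq1+\int_1^{2K}(1-\kappa_\N(s))\frac{ds}s\leq1+\log a+\int_1^{2K}(1-\kappa_\N(as))\frac{ds}s\\
&\leq1+\log a+65\eps\log(2K)+\int_1^{2K}(1-\kappa_\M(s))\frac{ds}s\\
&\leq2+\log a+65\eps\log(2K)+\chi_\M.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{T:III1}
If $\M$ is of type $\mathrm{III}_1$, there is a CE from $\N$ onto $\M$.
\end{lemma}

\begin{proof}
Suppose there is none. We claim that there are $c>0$ and a finite set $\Sigma$ of normal states of $\M$ with the following property. Whenever $(\theta_\sigma)_{\sigma\in\Sigma}$ are states of $\N$ with $\|\theta_\sigma|_\M-\sigma\|\leq c$, there are $\sigma_1,\sigma_2,\sigma_3\in\Sigma$ such that
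\begin{equation}\label{E:defect}
\sigma_3=\tfrac12(\sigma_1+\sigma_2),\qquad\big\|\theta_{\sigma_3}-\tfrac12(\theta_{\sigma_1}+\theta_{\sigma_2})\big\|\geq c.
\end{equation}
If not, weak* compactness gives a map $L$, from the normal states of $\M$ to the states of $\N$, that preserves midpoints and satisfies $L(\sigma)|_\M=\sigma$. Being bounded, $L$ is affine, so it extends to a positive linear map $\M_*\to\N^*$. The adjoint, restricted to $\N$, is a positive unital projection onto $\M$. This is a CE, contrary to assumption.

Let $\eta=\min(c,c^2/16)$. We construct ensembles $\mathcal E_n$ on $\N$ with weights at least $4^{-n}$ and gap at least $nc^2/16$. Let $\mathcal E_0$ consist of one normal state. Suppose that $\mathcal E_n$ is given, with barycenter $\bar\varphi$. By Theorem \ref{T:facts}(6), for each $\sigma\in\Sigma$ there is a unitary $u_\sigma\in\M$ such that $\theta_\sigma=u_\sigma\bar\varphi u_\sigma^*$ satisfies $\|\theta_\sigma|_\M-\sigma\|\leq\eta$. Choose $\sigma_1,\sigma_2,\sigma_3$ as in \eqref{E:defect}. Let $\mathcal E_{n+1}$ be the union of the conjugates of $\mathcal E_n$ by $u_{\sigma_1},u_{\sigma_2},u_{\sigma_3}$, with total weights $\frac14,\frac14,\frac12$.

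Conjugation by a unitary of $\M$ preserves the gap. So the chain rule, applied in $\N$ and in $\M$, gives
$$\gap\mathcal E_{n+1}=\gap\mathcal E_n+\tfrac12\gap\{\theta_{\sigma_1},\theta_{\sigma_2}\}+\gap\big\{\theta_{\sigma_3},\tfrac12(\theta_{\sigma_1}+\theta_{\sigma_2})\big\},$$
where each pair carries equal weights. The states in the last pair are at distance at least $c$ on $\N$ and at most $2\eta$ on $\M$. By \eqref{E:two}, the last term is at least $c^2/8-\eta\geq c^2/16$. This completes the construction.

Fix a normal state $\psi$ of $\M$ and $0<\eps<1$ with $65\eps\log4<c^2/16$. After one more conjugation, the barycenter of $\mathcal E_n$ is within $\eps^2$ of $\psi$ on $\M$. Lemma \ref{T:gap} then gives $nc^2/16\leq65\eps\log(2\cdot4^n)+C$ for every $n$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:second}(2) and (3)]
(2): Lemmas \ref{T:notIII1} and \ref{T:III1} give a CE, and \eqref{E:N} makes it normal. Its support lies in $\M'\cap\N$. Condition \eqref{E:N} passes to $\M s\subseteq s\N s$ for every nonzero projection $s\in\M'\cap\N$. So by exhaustion there is a partition of unity $\{s_i\}$ in $\M'\cap\N$ with faithful normal CEs $F_i:s_i\N s_i\to\M s_i\cong\M$.

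The partition is finite. Otherwise we could extend a fixed normal state of $\M$ to states supported under distinct $s_i$; a cluster point would vanish on every $s_i$, contradicting \eqref{E:N}. The average $F$ of the maps $x\mapsto F_i(s_ixs_i)$ is a faithful normal CE.

(3): If $F(x)\geq cx$ for $x\geq0$, then every state satisfies $\varphi\leq c^{-1}\varphi|_\M\circ F$, which gives \eqref{E:N}.

Conversely, assume \eqref{E:N}. Let $F$ be as in (2), and let $\psi$ be a faithful normal state of $\M$. Take $\delta$ from Lemma \ref{T:control} for $\varphi_0=\psi\circ F$ and $\eps=\frac12$. Suppose that a nonzero projection $e\in\N$ has $\|F(e)\|<\delta$, and let $\varphi$ be a normal state with $\varphi(e)=1$. Conjugating $e$ and $\varphi$ by a unitary of $\M$, we may assume that $\|\varphi|_\M-\psi\|<\frac12$. But the projection $q$ of the lemma has $\psi(q)\leq\frac14$ and $\varphi(q)\geq\frac34$, a contradiction.

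So $\|F(e)\|\geq\delta$ for all nonzero projections, and hence $\|F(x)\|\geq\delta\|x\|$ for all $x\geq0$. Apply this to $(F(x)+t)^{-1/2}x(F(x)+t)^{-1/2}$ and let $t\downarrow0$ to get $F(x)\geq\delta x$.
\end{proof}

\begin{corollary}\label{T:unique}
If a factor $\M$ with separable predual has the Kadison--Singer property in $\N$, then there is exactly one CE from $\N$ onto $\M$, and it is normal and faithful.
\end{corollary}

\begin{proof}
Existence follows from Theorem \ref{T:second}. Two CEs have the same composition with every pure state of $\M$, so they are equal.
\end{proof}

\begin{remark}
Theorem \ref{T:second}(3) is false for $\mathrm{II}_1$ subfactors. Let $\N$ be a $\mathrm{III}_\lambda$ factor, $0<\lambda<1$, and let $\M$ be the centralizer of a faithful normal state of modular period $2\pi/|\log\lambda|$. This is a $\mathrm{II}_1$ factor of infinite index; call its trace $\tau$. The Fourier component $y_k$ of any $y\in\N$ has its left and right supports in $\M$, and one of them has trace at most $\lambda^{|k|}$. So if $y_k=0$ for $|k|<K$, then $(1-q)y(1-q)=0$ for a projection $q\in\M$ with $\tau(q)\leq2\lambda^K/(1-\lambda)$. It follows that a positive functional $\varphi$ with $\varphi|_\M\leq\tau$ is the norm limit of its de la Vall\'ee Poussin means. These are normal, since $|\varphi(y_k)|^2\leq\tau(y_k^*y_k)$. Cutting by projections of $\M$, we obtain \eqref{E:N}.
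\end{remark}

\section{Subalgebras of semifinite factors}\label{S:semi}

We first prove that the Kadison--Singer property forces block diagonality. The singular extension below is built as in \cite{Pop} and \cite[Lemma 4.3]{AS}.

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Let $\tau$ be the trace of $\N$. By Theorems \ref{T:facts}(4) and \ref{T:normal}, $\M$ contains a MASA of $\N$ that is the range of a normal CE on $\N$. Hence $\M'\cap\N$ is the center of $\M$, and $\tau$ is semifinite on $\M$ by Theorem \ref{T:facts}(1). Let $F:\N\to\M$ be the $\tau$-preserving CE. For a nonzero projection $p\in\M$, let $c(p)$ be the infimum of $\|F(e)\|$ over the nonzero projections $e\leq p$ of $\N$.

We claim that every nonzero projection $r\in\M$ of finite trace dominates a projection $p\in\M$ with $c(p)>0$. Suppose not, and let $\lambda>0$. Every nonzero projection $p\leq r$ of $\M$ then dominates a nonzero projection $e$ with $F(e)\leq\lambda$. Let $p'\leq p$ be the support of $F(e)$. The operator $h=F(e)^{-1/2}eF(e)^{-1/2}\in L^1(p'\N p')_+$ has $F(h)=p'$, and its support has trace at most $\tau(e)\leq\lambda\tau(p')$. Summing over a maximal family with orthogonal $p'$ gives $h_\lambda\in L^1(r\N r)_+$ with
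$$F(h_\lambda)=r,\qquad\tau(\operatorname{supp}h_\lambda)\leq\lambda\tau(r).$$
A cluster point of the functionals $\tau(h_{2^{-n}}\,\cdot\,)$ restricts to $\tau(r\,\cdot\,)$ on $\M$. It is supported under $\bigvee_{n\geq m}\operatorname{supp}h_{2^{-n}}$ for every $m$, and these projections decrease to $0$. This contradicts \eqref{E:N} and proves the claim.

Let $c(p)>0$, and let $z_1,\dots,z_m$ be orthogonal nonzero central projections of $p\M p$. Since $\N$ is a factor, it contains nonzero matrix units $f_{ij}$ with $f_{ii}\leq z_i$. For $i\neq j$ we have $F(f_{ij})=z_iF(f_{ij})z_j=0$. So the projection $e=\frac1m\sum f_{ij}$ has $\|F(e)\|\leq\frac1m$, and therefore $m\leq1/c(p)$. Together with the claim, this shows that the center of $\M$ is atomic.

Let $z$ be an atom of the center, and take a projection $p\leq z$ in $\M$ of finite trace with $c(p)>0$. Then $p\M p\subseteq p\N p$ is an irreducible inclusion of finite factors. We show that it is an equality. If $\N$ is of type I, this is the bicommutant theorem. Otherwise both factors are of type $\mathrm{II}_1$, and the index is finite by Theorem \ref{T:facts}(7). If the index exceeds $1$, the same item gives a MASA of $p\M p$ that is not maximal abelian in $p\N p$. Add to it a MASA of $(1-p)\M(1-p)$ generated by projections of finite trace. The result is a MASA of $\M$ that is the range of a normal CE but is not a MASA of $\N$, contrary to Theorem \ref{T:normal}(1).

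So $p\M p=p\N p$. Write $z=\sum v_iv_i^*$ with partial isometries $v_i\in\M$ and $v_i^*v_i\leq p$. Every $x\in z\N z$ equals $\sum_{i,j}v_i(v_i^*xv_j)v_j^*$, which lies in $\M$. Thus $z\M=z\N z$.
\end{proof}

It remains to decide which block diagonal algebras have the property. The construction of a counterexample rests on a finite combinatorial lemma.

Let $H_1,H_2,\dots$ be mutually orthogonal subspaces of a Hilbert space, and let $x$ be a self-adjoint contraction on that space. A \textit{string} on $k_1<\dots<k_m$ is a vector $\zeta=\zeta_1+\dots+\zeta_m$ with $\zeta_i\in H_{k_i}$ and $\|\zeta_i\|^2=1/m$. Its \textit{quality} is $\langle x\zeta,\zeta\rangle$. Two strings $\zeta,\xi$ are \textit{independent} if $\langle\zeta_i,\xi_j\rangle=\langle x\zeta_i,\xi_j\rangle=0$ for all $i,j$. An \textit{$(m,N,L)$-system} consists of a set of $N\geq m$ indices and $L$ strings on each of its $m$-element subsets, all pairwise independent. Its quality is the least quality of its strings. Its \textit{span} is the span of all their components.

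\begin{lemma}\label{T:refine}
Given $m$ and $\eps>0$, there is $m'$ such that for all $N'\geq m'$ and $L'$ there are $N$ and $L$ with the following property. Let $y$ be a self-adjoint contraction leaving each $H_k$ invariant. Then the span of any $(m,N,L)$-system of quality $c$ contains an $(m',N',L')$-system of quality at least $c-\eps$, such that the compression of $y$ to its span is within $\eps$ of a scalar in $[-1,1]$.
\end{lemma}

\begin{proof}
Take $m'\geq\max(m,3m/\eps)$. Let $\eta>0$ be small and $T$ large, both depending only on $m,m',N',L',\eps$. Color each string $\zeta$ by the vector $(m\langle y\zeta_i,\zeta_i\rangle)_{i\leq m}\in[-1,1]^m$, rounded to within $\eps/2$ in each coordinate. If $L$ and $N$ are large, the pigeonhole principle and Ramsey's theorem give a set $V$ of $N'+2(m-1)$ indices and a color $(\lambda_1,\dots,\lambda_m)$ such that every $m$-subset of $V$ carries $T$ strings of that color. Put $\lambda=\frac1m\sum\lambda_i$.

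Let $V'$ be $V$ with its first $m-1$ and last $m-1$ elements removed. We build $L'$ new strings on each $m'$-subset $k_1<\dots<k_{m'}$ of $V'$, as follows. Extend the subset by the removed elements to $k_{2-m}<\dots<k_{m'+m-1}$. For $1-m\leq t\leq m'-1$, choose an old string $\zeta^{(t)}$ of the given color on $k_{t+1},\dots,k_{t+m}$. Put
$$\zeta'_s=\frac1{\sqrt{m'}}\sum_{i=1}^m\zeta_i^{(s-i)}\in H_{k_s},\qquad1\leq s\leq m'.$$
We choose the old strings one at a time, never using one twice, and we require $|\langle y\zeta_i,\xi_j\rangle|\leq\eta$ for any two chosen strings $\zeta\neq\xi$. By Bessel's inequality each choice rules out at most $m/\eta^2$ others. So all the choices can be made when $T$ is large.

The vectors $\zeta'=\sum_s\zeta'_s$ are pairwise independent strings. In $\sqrt{m'}\,\zeta'$, exactly $m'-m+1$ old strings appear in full and $2(m-1)$ appear truncated. By independence, the quality of $\zeta'$ is at least $c-3m/m'\geq c-\eps$.

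The vectors $\sqrt{m'}\,\zeta'_s$ form an orthonormal basis of the new span. Each contains exactly one old component in each position $i=1,\dots,m$. So in this basis the diagonal entries of $y$ are within $\eps/2+m^2\eta$ of $\lambda$, and the other entries have modulus at most $m^2\eta$. The dimension of the span depends only on $m',N',L'$, so a small enough $\eta$ completes the proof.
\end{proof}

The transfinite recursion in the next proof is of the kind used by Akemann and Weaver (\cite{AW}).

\begin{theorem}\label{T:blocks}
Let $\N$ be a factor with separable predual, of any type, and let $\M=\bigoplus_ke_k\N e_k$ be block diagonal. The inclusion has the Kadison--Singer property if there are finitely many $e_k$, or if $\N$ is of type I and $\limsup_k\operatorname{rank}e_k<\infty$. Under the continuum hypothesis it fails in all other cases.
\end{theorem}

\begin{proof}
A pure state of $\M$ supported under a single $e_k$ has a unique extension. In the two cases listed, any other pure state lives on a summand $\ell^\infty(I)\otimes M_d$ formed by blocks of a common rank $d$. It is then supported under $f=1\otimes f_0$ for a rank one projection $f_0$. As $f\M f$ is a discrete MASA of $f\N f$, its extension is unique by \cite{MSS}.

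Now assume the continuum hypothesis and suppose that we are in neither case. Let $\pi$ be a faithful irreducible representation of $\N$. One exists because $\N$ is simple or has a smallest nonzero closed ideal. Put $H_k=\operatorname{ran}\pi(e_k)$. Then $\limsup_k\dim H_k=\infty$.

\smallskip
\textit{The initial systems.} Fix $n\geq2$. Apply Lemma \ref{T:refine} $n$ times with $\eps=n^{-2}$, choosing first $m_0=2,m_1,\dots,m_n$ and then the other parameters in reverse order. This gives $(m_j,N_j,L_j)$, $0\leq j\leq n$, such that for any $y$ a system with the $j$-th parameters can be refined to one with the next parameters. Say that a system has \textit{level $j$ at $n$} if it has the $j$-th parameters and quality at least $1-jn^{-2}$.

Choose disjoint sets $V_n$ of $N_0=N_0(n)$ indices for which $\dim H_k$ is large. For each ordered pair $k\neq l$ in $V_n$ and each $t\leq L_0$, choose a unit vector $v_{klt}\in H_k$, all of these vectors being orthogonal. Let $E_n=\sum_{k\in V_n}e_k$. By Kadison's transitivity theorem there is a self-adjoint contraction $x_n\in E_n\N E_n$ with $\pi(x_n)v_{klt}=v_{lkt}$. Put $x=\sum x_n$. With respect to $\pi(x)$, the strings $(v_{klt}+v_{lkt})/\sqrt2$ form a system $S_n^0$ of level $0$ at $n$.

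Let $F(z)=\sum e_kze_k$, a CE onto $\M$. The operator $\pi(x)$ moves each $v_{klt}$ to a different block, so
\begin{equation}\label{E:diag}
\langle\pi(F(x))\zeta,\zeta\rangle=0\qquad\text{for all }\zeta\in\operatorname{span}S_n^0.
\end{equation}

\smallskip
\textit{The recursion.} Enumerate the self-adjoint contractions of $\M$ as $y_\alpha$, $\alpha<\omega_1$. We construct infinite sets $A_\alpha\subseteq\{2,3,\dots\}$ and, for $n\in A_\alpha$, systems $S_n^\alpha$ of some level $j_\alpha(n)$ at $n$, such that:
\begin{enumerate}
\item[(a)] $n-j_\alpha(n)\to\infty$ along $A_\alpha$;
\item[(b)] if $\beta<\alpha$, then all but finitely many $n\in A_\alpha$ satisfy $n\in A_\beta$ and $\operatorname{span}S_n^\alpha\subseteq\operatorname{span}S_n^\beta$;
\item[(c)] for some scalar $\lambda_\alpha$, the compression of $\pi(y_\alpha)-\lambda_\alpha$ to $\operatorname{span}S_n^{\alpha+1}$ tends to $0$ in norm along $A_{\alpha+1}$.
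\end{enumerate}
Start with $A_0=\{2,3,\dots\}$. At a successor stage, apply Lemma \ref{T:refine} with $\pi(y_\alpha)$ to each $S_n^\alpha$ of level less than $n$, and pass to an infinite set on which the resulting scalars converge. At a limit stage take $\alpha_i\uparrow\alpha$. Choose increasing $n_i\in A_{\alpha_i}$ with $n_i-j_{\alpha_i}(n_i)\geq i$, so large that the conclusion of (b) holds at $n_i$ between $\alpha_i$ and each of $\alpha_1,\dots,\alpha_{i-1}$. Put $A_\alpha=\{n_i\}$ and $S_{n_i}^\alpha=S_{n_i}^{\alpha_i}$.

\smallskip
\textit{The state.} Pick a string in each $S_n^\alpha$, and let $\varphi_\alpha$ be a cluster point of the corresponding vector states of $\N$ as $n\to\infty$ in $A_\alpha$. Let $\varphi$ be a cluster point of the net $(\varphi_\alpha)_{\alpha<\omega_1}$. All the strings at $n$ have quality at least $1-1/n$, so $\varphi(x)=1$. By \eqref{E:diag}, $\varphi(F(x))=0$. Thus $\varphi$ and $\varphi\circ F$ are different extensions of $\omega=\varphi|_\M$. It remains to show that $\omega$ is pure.

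Fix $\alpha$ and $\eps>0$. For large $n\in A_{\alpha+1}$ and $k\in V_n$, the compression of $\pi(y_\alpha)-\lambda_\alpha$ to the finite-dimensional space $W_k=H_k\cap\operatorname{span}S_n^{\alpha+1}$ has norm at most $\eps$. There is then a positive contraction $h_k\in e_k\N e_k$ such that $\pi(h_k)$ is the identity on $W_k$ and
$$\|h_k(y_\alpha-\lambda_\alpha)h_k\|\leq2\eps.$$
This is the usual excision argument (\cite{AAP}). By Kadison transitivity, the convex combinations of vector states from $W_k$ are exactly the states that equal $1$ on every positive contraction of $e_k\N e_k$ fixing $W_k$ pointwise. Compactness gives one such contraction $g$ for which every state $\theta$ with $\theta(g)$ close to $1$ satisfies $|\theta(y_\alpha)-\lambda_\alpha|\leq2\eps$, and we take for $h_k$ a function of $g$ supported near $1$.

Let $h\in\M$ be the sum of all these $h_k$. Then $\|h(y_\alpha-\lambda_\alpha)h\|\leq2\eps$. By (b), $\varphi_\beta(h)=1$ for all $\beta>\alpha$, so $\omega(h)=1$. Any state $\theta$ of $\M$ dominated by a multiple of $\omega$ also has $\theta(h)=1$, and therefore $|\theta(y_\alpha)-\lambda_\alpha|\leq2\eps$. Hence $\theta(y_\alpha)=\lambda_\alpha=\omega(y_\alpha)$ for every $\alpha$, and $\omega$ is pure.
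\end{proof}

Theorem \ref{T:main}(2) now follows from Theorems \ref{T:main}(1) and \ref{T:blocks}.

\end{document}
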